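\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vk}{\boldsymbol{k}}
\newcommand{\vl}{\boldsymbol{l}}
\newcommand{\vs}{\boldsymbol{s}}
\newcommand{\vz}{\boldsymbol{z}}
\newcommand{\vxi}{\boldsymbol{\xi}}
\newcommand{\vnu}{\boldsymbol{\nu}}
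\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Smoothness conditions for $S_{0,0}$ class symbols]
{Necessary and sufficient smoothness conditions for multilinear pseudo-differential operators of $S_{0,0}$-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when the norm of a multilinear pseudo-differential operator from $h^{p_1}\times\dots\times h^{p_N}$ to $h^p$ is controlled by an $S_{0,0}$-type Besov norm of its symbol. The characterization covers all exponents, orders, smoothness indices and summation indices, including every endpoint, and it does not assume the H\"older relation. In particular, it gives the optimal form of a theorem of Kato.
\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge2$ and write $\vxi=(\xi_1,\dots,\xi_N)\in(\R^n)^N$. A symbol $\sigma\in L^\infty((\R^n)^{N+1})$ defines the operator
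\[
T_\sigma(f_1,\dots,f_N)(x)=\frac1{(2\pi)^{Nn}}\int_{(\R^n)^N}
e^{ix\cdot(\xi_1+\dots+\xi_N)}\sigma(x,\vxi)\prod_{j=1}^N\widehat{f_j}(\xi_j)\,d\vxi .
\]
Its norm from $X_1\times\dots\times X_N$ to $Y$ is always computed on functions $f_j\in\calS\cap X_j$. We study this norm on the local Hardy spaces $h^p$, where $h^p=L^p$ for $1<p\le\infty$.

The H\"ormander class $S^m_{0,0}$ consists of the symbols all of whose derivatives are $O(\la\vxi\ra^m)$. Its linear theory is due to Calder\'on--Vaillancourt, Fefferman, Coifman--Meyer, Miyachi, and P\"aiv\"arinta--Somersalo; see \cite{Miyachi} and the account in \cite{Kato}. The multilinear counterpart was found by Miyachi and Tomita \cite{MT} for $N=2$, and by Kato, Miyachi and Tomita \cite{KMT3} in general.

\begin{thmA}
Let $0<p,p_1,\dots,p_N\le\infty$ and $1/p=\sum_j1/p_j$. Every operator with symbol in $S^m_{0,0}$ is bounded from $h^{p_1}\times\dots\times h^{p_N}$ to $h^p$ if and only if $m\le\min\{n/p,n/2\}-\sum_j\max\{n/p_j,n/2\}$.
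\end{thmA}

Our question is how smooth the symbol has to be. Fix $\psi_0,\psi\in\calS(\R^n)$, supported in $\{|\xi|\le2\}$ and $\{1/2\le|\xi|\le2\}$ respectively, such that $\sum_{k\ge0}\psi_k=1$, where $\psi_k=\psi(2^{-k}\cdot)$ for $k\ge1$.

\begin{defn}
Let $m\in\R$, $s_0\ge0$, $\vs=(s_1,\dots,s_N)\in[0,\infty)^N$, $0<t_0,t\le\infty$ and $2\le q\le\infty$. For $k_0\in\N_0$ and $\vk\in\N_0^N$ put
$\Delta_{k_0,\vk}=\psi_{k_0}(D_x)\psi_{k_1}(D_{\xi_1})\cdots\psi_{k_N}(D_{\xi_N})$ and
\[
a_{k_0,\vk}(\sigma)=2^{s_0k_0+\vs\cdot\vk}\sup_{x}
\big\|\la\vxi\ra^{-m}\Delta_{k_0,\vk}\sigma(x,\vxi)\big\|_{L^q_{ul,\vxi}} .
\]
Here the $L^q_{ul}$ norm is the supremum of the $L^q$ norms over unit cubes. Suppressing $m,s_0,\vs$ from the notation, we set
\[
\|\sigma\|_{t_0,t;q}=\big\|\,\|a_{k_0,\vk}(\sigma)\|_{\ell^{t_0}_{k_0}}\big\|_{\ell^t_{\vk}} .
\]
\end{defn}

For $q=2$ and $t_0=t$ this is the quasi-norm used by Kato \cite{Kato}. For $q=t_0=t=\infty$ it is a H\"older--Zygmund norm of product type. We consider the estimate
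\begin{equation}\label{main}
\|T_\sigma\|_{h^{p_1}\times\dots\times h^{p_N}\to h^p}\le C\|\sigma\|_{t_0,t;q}
\qquad\text{for all }\sigma\in L^\infty((\R^n)^{N+1}).
\end{equation}
Linear estimates of this kind were obtained by Miyachi \cite{Miyachi}, Sugimoto \cite{Sugimoto}, Boulkhemair \cite{Boulkhemair} and Tomita \cite{Tomita}, among others. Multilinear estimates in $L^2$-based spaces, with $\ell^1$ summation, were obtained in \cite{KMT1,KMT2}. The closest earlier result is the main theorem of \cite{Kato}.

\begin{thmB}
Let $0<p,p_1,\dots,p_N\le\infty$ and
\begin{equation}\label{critical}
\frac1p=\sum_{j=1}^N\frac1{p_j},\quad
s_0=\min\Big\{\frac np,\frac n2\Big\},\quad
s_j=\max\Big\{\frac n{p_j},\frac n2\Big\},\quad
m=s_0-\sum_{j=1}^Ns_j .
\end{equation}
Then \eqref{main} holds with $q=2$ and $t_0=t=\min\{1,p\}$.
\end{thmB}

Kato also showed that in Theorem B one can neither raise $m$ nor lower any of $s_0,\dots,s_N$. His proof of $s_j\ge n/2$ is for $q=2$. For $1/p<\sum_j1/p_j$ he gave sufficient conditions \cite[Theorem 3.2]{Kato}. These results do not determine the best summation indices, the smoothness needed without the H\"older relation, or the smoothness in $x$ needed below the critical order. We settle all three questions.

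Let $u'$ denote the conjugate exponent of $u$, with $u'=\infty$ for $0<u\le1$. Put
\begin{gather*}
\mu=m+\sum_{j=1}^N\max\Big\{\frac n{p_j},\frac n2\Big\},\qquad
d_j=\frac{s_j}n-\max\Big\{\frac12-\frac1{p_j},0\Big\},\\
J=\{j: d_j>1/p_j\}\cup\{j: p_j>2,\ d_j>0\}.
\end{gather*}

\begin{thm}\label{thm-main}
Let $N\ge2$, $0<p,p_1,\dots,p_N,t_0,t\le\infty$, $2\le q\le\infty$, $m\in\R$ and $s_0,\dots,s_N\ge0$. Then \eqref{main} holds if and only if all of the following conditions hold.
\begin{itemize}
\item[(A1)] $\mu\le\min\{n/p,\,n/2,\,s_0\}$.
\item[(A2)] If $\mu=s_0=\min\{n/p,n/2\}$, then $t_0\le1$ when $p\le2$, and $t_0\le p$ when $p>2$.
\item[(A3)] If $s_0=0$, then $t_0\le2$ when $p<\infty$, and $t_0\le1$ when $p=\infty$.
\item[(B1)] $d_j\ge0$ for all $j$, and $\sum_{j=1}^N\min\{d_j,1/p_j\}\ge1/p$.
\item[(B2)] $t\le p_j'$ for every $j$ with $d_j=0$.
\item[(B3)] If $\sum_{j=1}^N\min\{d_j,1/p_j\}=1/p$, then
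\begin{equation}\label{B3a}
\frac1t+\sum_{j\in J}\frac1{p_j}\ge\frac1p,
\end{equation}
and, for every $j$ with $d_j=1/p_j$,
\begin{equation}\label{B3b}
t\le1\ \text{ if }p_j\ge2,\qquad t\le p_j'\ \text{ if }1<p_j<2,\qquad t<\infty\ \text{ if }p_j=1 .
\end{equation}
\end{itemize}
When $p_j=\infty$, the space $h^{p_j}$ may be replaced by $bmo$.
\end{thm}

The conditions do not involve $q$. In the setting of Theorem B they take the following form.

\begin{cor}\label{cor-main}
Let $N\ge2$ and assume \eqref{critical}. Then \eqref{main} holds if and only if
\[
\frac1t\ge\max\Big\{1,\sum_{j:\,p_j\le2}\frac1{p_j}\Big\}
\qquad\text{and}\qquad
t_0\le\begin{cases}p,&2<p<\infty,\\ 1,&\text{otherwise.}\end{cases}
\]
\end{cor}

Thus, within Kato's scale $t_0=t$, the index $\min\{1,p\}$ can be raised precisely when $p<1$ and some $p_j$ lies in $(2,\infty)$. If all $p_j>2$, then $t=1$ suffices however small $p$ is.

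Outside \eqref{critical} there is also a gain of derivatives. For $h^1\times h^1\to h^1$ with $t=1$, \cite[Theorem 3.2]{Kato} asks for $s_1=s_2=n$, whereas the exact condition on these indices is $s_1+s_2\ge n$. Conditions of the type (B1), which allow smoothness to be exchanged between the variables, go back to \cite{KMT1,KMT2} in the $L^2$-based setting. Also, for $0<s_0<\min\{n/p,n/2\}$, the best order is given by $\mu=s_0$, and it is attained even with $t_0=\infty$.

The paper is arranged as follows. Section \ref{sec-pre} fixes notation and quotes known facts. Section \ref{sec-key} reduces the sufficiency to two propositions: the first uses only (A1)--(A3), and the second uses only (B1)--(B3). Section \ref{sec-lem} contains lemmas for them, and Section \ref{sec-proof} contains their proofs. Section \ref{sec-sharp} proves the necessity and ends with the linear analogue of Corollary \ref{cor-main}.

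\section{Preliminaries}\label{sec-pre}

\subsection{Notations}
We write $\la x\ra=(1+|x|^2)^{1/2}$, $Q=[-1/2,1/2)^n$, and
\[
r=\max\{p,2\},\qquad
\Gamma_k=\{z\in\Z^n:(10n)^{-1}2^k\le\la z\ra\le10n\,2^k\}\quad(k\in\N_0).
\]
The spectrum of a function is the support of its Fourier transform. The torus $\T^n=(\R/2\pi\Z)^n$ has total measure one, and $\Z^n$ carries the counting measure $|\cdot|$. We denote by $\calD_k$ the partition of $\Z^n$ into dyadic cubes of side $2^k$, and by $\EE_k$ the operator of averaging over these cubes. The Hardy--Littlewood maximal operator on $\Z^n$ is $\mathcal M$. The notations $\lesssim$ and $\approx$ allow constants depending on the fixed parameters. An exponent $A$ in a decay estimate may be taken as large as we please.

\subsection{Function spaces}
For $H^p$, $h^p$ and $bmo$ we refer to \cite{Goldberg}. We have $H^p\hookrightarrow h^p$, and $\|f\|_{L^p}\lesssim\|f\|_{h^p}$ for locally integrable $f$. We also have
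\begin{equation}\label{amalgam}
\|f\|_{h^p}\lesssim\big\|\,\|f\|_{L^r(v+Q)}\big\|_{\ell^p_v(\Z^n)} .
\end{equation}
This is trivial for $p\ge2$ and is proved in \cite[Section 2.3]{KMT2} for $p\le2$.

We use two standard facts on band-limited functions (see \cite{Triebel}). If $f\in\calS$ has spectrum in $\{|\xi|\approx2^L\}$, then $\|f\|_{H^p}\approx\|f\|_{L^p}$ uniformly in $L$. If $f$ has spectrum in a fixed compact set, then the Plancherel--P\'olya inequality $\|f\|_{\ell^p(\Z^n)}\lesssim\|f\|_{L^p}$ holds.

For $0<R<\infty$ and $0<u\le\infty$, the Lorentz space $\ell^{R,u}(\Z^n)$ has the quasi-norm
\[
\|f\|_{R,u}=\big\|\lambda\,|\{|f|>\lambda\}|^{1/R}\big\|_{L^u(d\lambda/\lambda)}
\approx\big\|2^{Kn/R}f^\downarrow(2^{Kn})\big\|_{\ell^u_K(\N_0)},
\]
where $f^\downarrow(1)\ge f^\downarrow(2)\ge\cdots$ is the rearrangement of $|f|$. We put $\ell^{\infty,\infty}=\ell^\infty$. These spaces increase with $u$, and $\ell^{R,R}=\ell^R$. H\"older's inequality holds in them, the reciprocals of both indices being added.

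\begin{lem}\label{lem-W}
Let $0<p\le\infty$, $\beta(p)=n/2-\max\{n/p,n/2\}$ and $\kappa\in C_c^\infty(\R^n)$. Put $\square_\nu=\kappa(D-\nu)$ and
\begin{equation}\label{defF}
F(y)=\Big(\sum_{\nu\in\Z^n}\la\nu\ra^{2\beta(p)}\|\square_\nu f\|_{L^2(y+Q)}^2\Big)^{1/2},\qquad y\in\Z^n.
\end{equation}
Then $\|F\|_{\ell^p}\lesssim\|f\|_{h^p}$. For $p=\infty$ we may use $\|f\|_{bmo}$ on the right.
\end{lem}

\begin{proof}
Let $W=(\sum_\nu\la\nu\ra^{2\beta(p)}|\square_\nu f|^2)^{1/2}$. The embeddings of $h^p$ and $bmo$ into Wiener amalgam spaces (\cite{CKS,GWYZ} and \cite[Lemma 2.2]{KMT3}) state that $\|W\|_{L^p}$ satisfies the asserted bounds. Put $\epsilon=\min\{1,p\}$. By Nikol'skij's inequality, as in \cite[Lemma 4.4]{Kato},
\[
\|\square_\nu f\|^\epsilon_{L^\infty(y+Q)}\lesssim(\la\cdot\ra^{-n-1}*|\square_\nu f|^\epsilon)(x),\qquad x\in y+Q.
\]
Minkowski's inequality in $\ell^{2/\epsilon}$ gives $F(y)^\epsilon\lesssim(\la\cdot\ra^{-n-1}*W^\epsilon)(x)$ for such $x$. Now apply Young's inequality in $L^{p/\epsilon}$.
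\end{proof}

\section{Main estimates}\label{sec-key}

\subsection{Key propositions}
For nonnegative functions $F_1,\dots,F_N$ on $\Z^n$ and a nonnegative sequence $a=(a_{\vk})_{\vk\in\N_0^N}$, define
\[
G_{j,k}(x)=2^{-s_jk}\|F_j\|_{\ell^2(x+\Gamma_k)},\qquad
S_a(x)=\sum_{\vk}a_{\vk}\prod_{j=1}^NG_{j,k_j}(x),\qquad x\in\Z^n .
\]

\begin{prop}\label{prop-local}
Assume {\rm(A1)--(A3)}. Let $F_j$ be given by \eqref{defF} with $(f,p)$ replaced by $(f_j,p_j)$, and let $b_{\vk}=\|a_{k_0,\vk}(\sigma)\|_{\ell^{t_0}_{k_0}}$ with $q=2$. Then
\[
\|T_\sigma(f_1,\dots,f_N)\|_{L^r(v+Q)}\lesssim\sum_{y\in\Z^n}\la y-v\ra^{-A}S_b(y),\qquad v\in\Z^n .
\]
\end{prop}

\begin{prop}\label{prop-global}
Assume {\rm(B1)--(B3)}. Then
\begin{equation}\label{discrete}
\|S_a\|_{\ell^p}\lesssim\|a\|_{\ell^t}\prod_{j=1}^N\|F_j\|_{\ell^{p_j}} .
\end{equation}
\end{prop}

The decomposition into symbols with compact spectrum is due to Boulkhemair \cite{Boulkhemair}. In \cite{Kato} the operator norms of the pieces are estimated separately and then added, which produces the index $\min\{1,p\}$. Here we add the pieces before taking the $\ell^p$ norm, and we retain the fact that their spectra lie in annuli.

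\subsection{Proofs of Theorem \ref{thm-main} and Corollary \ref{cor-main}}
Since $\|\sigma\|_{t_0,t;q}$ increases with $q$, it is enough to prove the sufficiency for $q=2$ and the necessity for $q=\infty$. The sufficiency follows from \eqref{amalgam}, Proposition \ref{prop-local} with $A>n/\min\{1,p\}$, Proposition \ref{prop-global} and Lemma \ref{lem-W}. The necessity is proved in Section \ref{sec-sharp}.

Under \eqref{critical} we have $\mu=s_0=n/r$ and $d_j=1/p_j$. Conditions (A2) and (A3) give the stated range of $t_0$, and \eqref{B3a} reads $1/t\ge\sum_{p_j\le2}1/p_j$. If some $p_j\ge2$, then \eqref{B3b} forces $t\le1$. Otherwise \eqref{B3a} does so, because $N\ge2$. Conversely, $t\le1$ implies (B2) and \eqref{B3b}. This proves the corollary.

\section{Lemmas for the proofs of Propositions \ref{prop-local} and \ref{prop-global}}\label{sec-lem}

The first two lemmas are used for Proposition \ref{prop-local}.

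\begin{lem}\label{lem-x}
Assume {\rm(A1)--(A3)} and let $L\in\N_0$. Let $u_{\zeta,k}$ be finitely many functions, indexed by $k\in\N_0$ and by $\zeta\in\Z^n$ with $|\zeta|\lesssim2^L$. Suppose that $u_{\zeta,k}$ has spectrum in $\{\zeta+\eta:\la\eta\ra\approx2^k\}$ and that
$\|u_{\zeta,k}\|_{L^2}+\|u_{\zeta,k}\|_{L^\infty}\le2^{-ks_0}a_kc_\zeta$. Then
\[
\Big\|\sum_{\zeta,k}u_{\zeta,k}\Big\|_{L^r}\lesssim2^{L(n/2-\mu)}\|a\|_{\ell^{t_0}}\|c\|_{\ell^2}.
\]
\end{lem}

\begin{proof}
Let $\|c\|_{\ell^2}=1$ and $U_k=2^{-Ln/2}\sum_\zeta u_{\zeta,k}$. For fixed $k$, each point lies in $O(2^{n\min\{k,L\}})$ of the spectra. Hence the Cauchy--Schwarz inequality and Plancherel's theorem give
\begin{equation}\label{U1}
\|U_k\|_{L^\infty}\lesssim2^{-ks_0}a_k,\qquad
\|U_k\|_{L^2}\lesssim2^{-ks_0}2^{-(L-k)_+n/2}a_k .
\end{equation}
Consequently
\begin{equation}\label{U2}
\|U_k\|_{L^r}\lesssim w_ka_k,\qquad w_k=2^{-ks_0-(L-k)_+n/r}.
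\end{equation}
We must show $\|\sum_kU_k\|_{L^r}\lesssim2^{-L\mu}\|a\|_{\ell^{t_0}}$. By (A1), $w_k\le2^{-L\mu}$, which settles the case $t_0\le1$. If $s_0>0$, then $\sum_kw_k\lesssim2^{-L\min\{s_0,n/r\}}$ when $s_0\ne n/r$, and $\sum_kw_k\lesssim(1+L)2^{-Ls_0}$ when $s_0=n/r$. This settles every $t_0$ unless $\mu=s_0=n/r$. By (A2) and (A3), two cases remain.

In the first case $2<p<\infty$, $\mu=s_0=n/p$ and $t_0\le p$. With $\lambda_k=2^{(k-L)n/2}$ and $\theta=1-2/p$, \eqref{U1} gives
\[
\lambda_k^{-\theta}\max\{\|U_k\|_{L^2},\lambda_k\|U_k\|_{L^\infty}\}\lesssim2^{-Ln/p}a_k .
\]
The claim follows from the discrete $J$-method description of $(L^2,L^\infty)_{\theta,p}=L^p$; see \cite[Chapters 3 and 5]{BL}.

In the second case $s_0=0$, $r<\infty$ and $t_0\le2$. We apply the Littlewood--Paley inequality to $e^{-i\zeta\cdot x}\sum_ku_{\zeta,k}$, and then Minkowski's inequality. This gives $\|\sum_ku_{\zeta,k}\|_{L^r}\lesssim\|a\|_{\ell^2}c_\zeta$. We sum over $\zeta$ and use $\mu\le0$.
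\end{proof}

Put $\Sigma_L=\{\vnu\in(\Z^n)^N:2^L\le\max_j\la\nu_j\ra<2^{L+1}\}$, and let $\Sigma_{L,\zeta}$ be the set of $\vnu\in\Sigma_L$ with $\nu_1+\dots+\nu_N=\zeta$. The next lemma is a variant of \cite[Lemmas 2.4 and 2.5]{KMT3}.

\begin{lem}\label{lem-nu}
If $N\ge2$ and $B_1,\dots,B_N$ are nonnegative functions on $\Z^n$, then
\[
\sum_{L\ge0}2^{-L(N-1)n/2}\Big\|\sum_{\vnu\in\Sigma_{L,\zeta}}\prod_{j=1}^NB_j(\nu_j)\Big\|_{\ell^2_\zeta}
\lesssim\prod_{j=1}^N\|B_j\|_{\ell^2}.
\]
\end{lem}

\begin{proof}
Let $c_{j,L}$ be the $\ell^2$ norm of $B_j$ on $\{2^L\le\la\nu\ra<2^{L+1}\}$. By symmetry we may restrict the inner sum to $\la\nu_1\ra\ge2^L$. By Young's inequality, the $L$-th term is then at most a constant times
\[
c_{1,L}\prod_{j\ge2}\sum_{l\le L}2^{(l-L)n/2}c_{j,l}.
\]
As a function of $L$, the $j$-th factor has $\ell^2$ norm $O(\|B_j\|_{\ell^2})$. Since there are at least two factors, the product is summable.
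\end{proof}

The other two lemmas treat the most delicate endpoint of Proposition \ref{prop-global}. The first is proved by the good-$\lambda$ method of Burkholder and Gundy; compare \cite{Burkholder}.

\begin{lem}\label{lem-good}
Let $0<\gamma<1$. For $0\le i\le L$, let $Y_i,V_i\ge0$ be finitely supported functions on $\Z^n$ that are constant on the cubes of $\calD_i$. Suppose that $\EE_iY_{i-1}\le\gamma Y_i+V_i$ for $1\le i\le L$. Then, for $0<R,t<\infty$,
\[
\Big\|\sum_iY_i\Big\|_{R,t}\le C(\gamma,R,t)\Big\|\sup_iY_i+\sum_iV_i\Big\|_{R,t}.
\]
\end{lem}

\begin{proof}
Write $Y=\sum_iY_i$ and $U=\sup_iY_i+\sum_iV_i$, and let $\lambda,\delta>0$. The set $\{Y>\lambda\}$ is the disjoint union of the maximal cubes $I\in\calD_l$, $0\le l\le L$, on which $\sum_{i\ge l}Y_i>\lambda$. Fix such an $I$ that meets $\{U\le\delta\lambda\}$. On $I$ we have $\sum_{i>l}Y_i\le\lambda$ and $Y_l\le\delta\lambda$.

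Let $\chi_i$ be the indicator of $\{\sum_{k\ge i}V_k\le\delta\lambda\}$. It is constant on the cubes of $\calD_i$. Moreover $\chi_{i-1}\le\chi_i$ and $\sum_i\chi_iV_i\le\delta\lambda$. For $1\le i\le l$ we get
\[
\sum_{x\in I}\chi_{i-1}Y_{i-1}\le\sum_{x\in I}\chi_i\,\EE_iY_{i-1}\le\sum_{x\in I}\chi_i(\gamma Y_i+V_i).
\]
Summing in $i$ gives $(1-\gamma)\sum_{x\in I}\sum_{i\le l}\chi_iY_i\le2\delta\lambda|I|$. At a point of $I$ where $Y>2\lambda$ and $U\le\delta\lambda$, we have $\sum_{i\le l}\chi_iY_i>\lambda$. Therefore
\[
|\{Y>2\lambda\}|\le|\{U>\delta\lambda\}|+\frac{2\delta}{1-\gamma}|\{Y>\lambda\}|.
\]
As $\|Y\|_{R,t}$ is finite, the contribution of the last term can be absorbed when $\delta$ is small.
\end{proof}

\begin{lem}\label{lem-dyadic}
Let $1<\rho,t<\infty$, $M\ge1$, $\theta_1,\dots,\theta_M\ge\max\{1/2,1/t'\}$ and $1/R=\sum_j\theta_j$. Let $F\ge0$ satisfy $\|F\|_{\ell^1}\le1$, and put $g_k=2^{-kn}\|F\|_{\ell^\rho(I)}$ on each $I\in\calD_k$. Then, for $a\ge0$,
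\[
\Big\|\sum_{\vk\in\N_0^M}a_{\vk}\prod_{j=1}^Mg_{k_j}^{\theta_j}\Big\|_{R,\max\{R,t\}}\lesssim\|a\|_{\ell^t}.
\]
\end{lem}

\begin{proof}
We use induction on $M$. The argument below covers both $M=1$ and the inductive step. Note that $\|g_k\|_{\ell^1}\le1$, and that $g^*=\sup_kg_k\lesssim\mathcal MF$ is bounded in $\ell^{1,\infty}$.

\emph{Step 1: reductions.} We always have $R\le2$. So if $t<R$, the hypothesis remains true with $R$ in place of $t$, and we may assume $t\ge R$. If some $\theta_j\ge1$, we lower it to $\max\{1/t,1/t'\}$ by taking out a power of $g^*$. This preserves the hypothesis and the inequality $\sum_j\theta_j\ge1/t$, and H\"older's inequality restores the factor taken out. Hence we may also assume that all $\theta_j<1$.

By monotone convergence we may assume that $F$ is finitely supported and that $a$ is supported in $[0,L]^M$. Write $\vk=(i,\vk')$ and $\theta=\theta_1$. By symmetry it suffices to estimate the part of the sum where $i\le\min\vk'$, the least component of $\vk'$. Put $\epsilon=n(1-\theta)/2$, and replace $a_{i,\vk'}$ on $[0,L]^M$ by the larger quantity $\sum_l2^{-\epsilon|i-l|}a_{l,\vk'}$. After normalizing, we have
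\[
\|a\|_{\ell^t}=1,\qquad a_{i-1,\vk'}\le2^\epsilon a_{i,\vk'}\quad(1\le i\le L).
\]

\emph{Step 2: a contraction inequality.} For $I\in\calD_i$, $i\ge1$, let $\phi_1\ge\phi_2\ge\dots\ge\phi_{2^n}$ be the $\ell^\rho$ norms of $F$ on the children of $I$. Put $h_i=2^{-in}\phi_2$ on $I$. Separating the largest child from the others, we obtain
\begin{equation}\label{contract}
\EE_i\,g_{i-1}^\theta\le2^{-n(1-\theta)}g_i^\theta+2^nh_i^\theta .
\end{equation}
Since $(1+u^\rho)^{1/\rho}\le1+u/\rho$ for $0\le u\le1$, we have
\[
\|F\|_{\ell^\rho(I)}\le\phi_1+\phi_2/\rho+\sum_{l\ge3}\phi_l.
\]
Summing over $I$ gives $\|h_i\|_{\ell^1}\le\rho'(\|g_{i-1}\|_{\ell^1}-\|g_i\|_{\ell^1})$. Thus $H=\sum_{i\ge1}h_i$ satisfies $\|H\|_{\ell^1}\le\rho'$.

Let $\Pi_{\vk'}=\prod_{j\ge2}g_{k_j}^{\theta_j}$ and
\[
\alpha_i=\sum_{\min\vk'>i}a_{i,\vk'}\Pi_{\vk'},\qquad
\delta_i=\sum_{\min\vk'=i}a_{i,\vk'}\Pi_{\vk'} .
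\]
For $M=1$ these mean $\alpha_i=a_i$ and $\delta_i=0$. Put
\[
Y_i=g_i^\theta\alpha_i,\qquad V_i=g_i^\theta\delta_i+2^nh_i^\theta\alpha_{i-1},
\]
omitting the last term for $i=0$. The function $\alpha_{i-1}$ is constant on the cubes of $\calD_i$ and is at most $2^\epsilon(\alpha_i+\delta_i)$. So \eqref{contract} gives $\EE_iY_{i-1}\le2^{-\epsilon}Y_i+V_i$. The sum to be estimated is at most $\sum_i(Y_i+V_i)$. By Lemma \ref{lem-good}, it is enough to bound $U=\sup_iY_i+\sum_iV_i$ in $\ell^{R,t}$.

\emph{Step 3: the estimate of $U$.} Let $b_i=\|a_{i,\cdot}\|_{\ell^t}$ and $a'_{\vk'}=\|a_{\cdot,\vk'}\|_{\ell^t}$. For $M\ge2$ put
\[
\frac1{R_1}=\sum_{j\ge2}\theta_j,\qquad\tau=\max\{t,R_1\},\qquad
S'=\sum_{\vk'}(a'_{\vk'})^{t/\tau}\Pi_{\vk'} .
\]
Since $R_1\le2$, we have $\theta_j\ge1/\tau'$, and the induction hypothesis gives $\|S'\|_{R_1,\tau}\lesssim1$. For $M=1$ put $S'=1$ and $R_1=\tau=\infty$. In both cases define $u$ by $1/u=1/t-1/\tau$. Then $0\le1/u\le\theta$, because $t\ge R$.

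From $a_{i,\vk'}\le b_i^{t/u}(a'_{\vk'})^{t/\tau}$ we get
\[
\sup_iY_i+\sum_ig_i^\theta\delta_i\le2S'\sup_ib_i^{t/u}g_i^\theta
\le2S'(g^*)^{\theta-1/u}\Big(\sum_ib_i^tg_i\Big)^{1/u}.
\]
Next, $\theta t'\ge1$ and $a'_{\vk'}\le1$. So the inequalities of H\"older and Minkowski give
\[
\sum_{i\ge1}h_i^\theta\alpha_{i-1}\le H^\theta\|\alpha_i\|_{\ell^t_i}\le H^\theta S' .
\]
In both displays the factor multiplying $S'$ is bounded in $\ell^{1/\theta,u}$, since $\sum_ib_i^tg_i$ and $H$ are bounded in $\ell^1$. H\"older's inequality now yields $\|U\|_{R,t}\lesssim1$.
\end{proof}

\section{Proofs of Propositions \ref{prop-local} and \ref{prop-global}}\label{sec-proof}

\subsection{Proof of Proposition \ref{prop-local}}
The sums of $\Delta_{k_0,\vk}\sigma$ over $0\le k_0,\dots,k_N\le M$ converge to $\sigma$ weak-$*$ in $L^\infty$ as $M\to\infty$. The corresponding operators, applied to $f_1,\dots,f_N$, converge weak-$*$ as well. By lower semicontinuity of the norm, it suffices to estimate these finite sums uniformly.

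We begin as in \cite{KMT2} and \cite[Section 5]{Kato}. By a lemma of Sugimoto (\cite{Sugimoto}; see \cite[Lemma 4.1]{Kato}), there are $\kappa,\chi\in\calS$ with $\supp\kappa\subset[-1,1]^n$, $\supp\widehat\chi\subset\{|z|\le1\}$ and $\sum_\nu(\kappa\chi)(\cdot-\nu)=1$. Let $K_{k_0,\vk,\vnu}(x,\cdot)$ be the Fourier transform in $\vxi$ of $\Delta_{k_0,\vk}\sigma(x,\vxi)\prod_j\chi(\xi_j-\nu_j)$. Then $T_{\Delta_{k_0,\vk}\sigma}(f_1,\dots,f_N)$ is the uniformly convergent sum over $\vnu$ of
\[
T_{k_0,\vk,\vnu}(x)=\frac1{(2\pi)^{Nn}}\int K_{k_0,\vk,\vnu}(x,\vz)\prod_{j=1}^N\square_{\nu_j}f_j(x+z_j)\,d\vz .
\]
The spectrum of $T_{k_0,\vk,\vnu}$ lies in $\nu_1+\dots+\nu_N+\supp\psi_{k_0}+[-N,N]^n$.

Plancherel's theorem and the decay of $\chi$ give
\[
\|K_{k_0,\vk,\vnu}(x,\cdot)\|_{L^2}\lesssim2^{-s_0k_0-\vs\cdot\vk}a_{k_0,\vk}(\sigma)\la\vnu\ra^m.
\]
On the support of this kernel, $z_j$ is within distance $1$ of $\supp\psi_{k_j}$. Hence $x+z_j\in y+\Gamma_{k_j}+Q$ when $x\in y+Q$. Also, since $\beta(p_j)\le0$,
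\[
\la\vnu\ra^m\le\la\vnu\ra^{\mu-Nn/2}\prod_j\la\nu_j\ra^{\beta(p_j)}.
\]
Put
\[
B_{j,k}(y,\nu)=2^{-s_jk}\la\nu\ra^{\beta(p_j)}\|\square_\nu f_j\|_{L^2(y+\Gamma_k+Q)},
\]
so that $\|B_{j,k}(y,\cdot)\|_{\ell^2}=G_{j,k}(y)$. For $\vnu\in\Sigma_L$ and $x\in y+Q$, the Cauchy--Schwarz inequality gives
\[
|T_{k_0,\vk,\vnu}(x)|\lesssim2^{-s_0k_0}a_{k_0,\vk}(\sigma)\,2^{L(\mu-Nn/2)}\prod_jB_{j,k_j}(y,\nu_j).
\]

Take $\phi\in\calS$ with compact spectrum and $|\phi|\ge1$ on $Q$. Fix $v$, $\vk$ and $L$. Up to a constant factor, the functions
\[
u^L_{\zeta,k_0}=\phi(\cdot-v)\sum_{\vnu\in\Sigma_{L,\zeta}}T_{k_0,\vk,\vnu}
\]
satisfy the hypotheses of Lemma \ref{lem-x}, with $a_{k_0}=a_{k_0,\vk}(\sigma)$ and
\[
c^L_\zeta=2^{L(\mu-Nn/2)}\sum_y\la y-v\ra^{-A}\sum_{\vnu\in\Sigma_{L,\zeta}}\prod_jB_{j,k_j}(y,\nu_j).
\]
Lemmas \ref{lem-x} and \ref{lem-nu} therefore give
\begin{equation}\label{sumL}
\Big\|\sum_{L,\zeta,k_0}u^L_{\zeta,k_0}\Big\|_{L^r}
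\lesssim b_{\vk}\sum_L2^{L(n/2-\mu)}\|c^L\|_{\ell^2}
\lesssim b_{\vk}\sum_y\la y-v\ra^{-A}\prod_jG_{j,k_j}(y).
\end{equation}
Summation over $\vk$ completes the proof. \qed

\subsection{Proof of Proposition \ref{prop-global}: reduction to a Lorentz estimate}
Normalize $\|F_j\|_{\ell^{p_j}}=1$. Put $1/r_j=\min\{d_j,1/p_j\}$ and $G_j=\|G_{j,k}\|_{\ell^{t'}_k}$. H\"older's inequality gives $G_{j,k}(x)\lesssim2^{-knd_j}\|F_j\|_{\ell^{p_j}(x+\Gamma_k)}$. It follows that
\begin{equation}\label{single}
\|G_{j,k}\|_{\ell^u}\lesssim2^{kn(1/u-d_j)},\qquad p_j\le u\le\infty .
\end{equation}
If $d_j=0$, then (B2) says that $t'\ge p_j$. The bounded overlap of the $\Gamma_k$ then gives
\begin{equation}\label{dzero}
\|G_j\|_{\ell^\infty}\lesssim1\qquad(d_j=0).
\end{equation}

Suppose first that $\sum_j1/r_j>1/p$. Choose $0\le\lambda<1$ so that the numbers $1/u_j=\lambda/r_j$ add up to $1/p$. By \eqref{single} and \eqref{dzero}, $\|G_j\|_{\ell^{u_j}}\lesssim1$ for every $j$. Since $S_a\le\|a\|_{\ell^t}\prod_jG_j$, we obtain \eqref{discrete}.

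From now on let $\sum_j1/r_j=1/p$. We claim that
\begin{equation}\label{inJ}
\|G_j\|_{r_j,p_j}\lesssim1\qquad(j\in J).
\end{equation}
If $d_j>1/p_j$, this follows from \eqref{single}. If $d_j=1/p_j$ and $p_j>2$, then $s_j=n/2$ and $t'=\infty$, so that $G_j\lesssim\mathcal M(F_j^2)^{1/2}$, and the maximal theorem applies.

In the remaining case $p_j>2$ and $0<\gamma:=1/p_j-d_j<1/p_j$. We use Hedberg's argument \cite{Hedberg}. For $2<P<1/\gamma$ and any $F_j\in\ell^P$,
\[
\sum_kG_{j,k}\lesssim\sum_k2^{kn\gamma}\min\big\{\mathcal M(F_j^2)^{1/2},\,2^{-kn/P}\|F_j\|_{\ell^P}\big\}
\lesssim\mathcal M(F_j^2)^{(1-\gamma P)/2}\|F_j\|_{\ell^P}^{\gamma P}.
\]
So the sublinear map $F_j\mapsto\sum_kG_{j,k}$ is bounded from $\ell^P$ to $\ell^{P/(1-\gamma P)}$. Real interpolation between values of $P$ on either side of $p_j$ proves \eqref{inJ}.

The indices not covered by \eqref{dzero} or \eqref{inJ} form the set
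\[
E=\{j:p_j\le2,\ 0<d_j\le1/p_j\}.
\]
If $E$ is empty, then $\sum_{j\in J}1/p_j\ge1/p$, and H\"older's inequality gives $\|\prod_jG_j\|_{\ell^p}\lesssim1$, as required. Otherwise put $1/R=\sum_{j\in E}d_j$. In the next subsection we prove that
\begin{equation}\label{lorentz}
\|S^E_a\|_{R,\max\{R,t\}}\lesssim\|a\|_{\ell^t},\qquad\text{where}\quad
S^E_a=\sum_{\vk\in\N_0^E}a_{\vk}\prod_{j\in E}G_{j,k_j}.
\end{equation}
Grant this for the moment. Given $a$ on $\N_0^N$, let $\tilde a$ be its $\ell^t$ norm in the indices outside $E$. Then $S_a\le S^E_{\tilde a}\prod_{j\notin E}G_j$. By \eqref{dzero}--\eqref{lorentz}, $\|S_a\|_{p,w}\lesssim\|a\|_{\ell^t}$ with
\[
\frac1w=\min\Big\{\frac1R,\frac1t\Big\}+\sum_{j\in J}\frac1{p_j}.
\]
We have $w\le p$, by \eqref{B3a} and the identity $1/R+\sum_{j\in J}1/r_j=1/p$. This proves \eqref{discrete}.

\subsection{Proof of (\ref{lorentz})}
In this subsection all indices $j$ belong to $E$, so that $s_j=nd_j$. Call $j$ \emph{critical} if $d_j=1/p_j$. Put
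\[
F=\sum_{j\in E}F_j^{p_j},\qquad e_k(x)=2^{-kn}\sum_{z\in\Gamma_k}F(x+z),\qquad e^*=\sup_ke_k .
\]
The quantities $\|e_k\|_{\ell^1}$, $\|e^*\|_{1,\infty}$ and $2^{kn}e_k$ are bounded. Since $p_j\le2$,
\begin{equation}\label{Ge}
G_{j,k}\le2^{-knd_j}(2^{kn}e_k)^{1/p_j}\lesssim e_k^{d_j}.
\end{equation}

We first show that, for noncritical $j$ and $b\ge0$,
\begin{equation}\label{noncrit}
\Big\|\sum_kb_kG_{j,k}\Big\|_{1/d_j,u}\lesssim\|b\|_{\ell^u},\qquad0<u\le\infty .
\end{equation}
Enumerate $\Z^n$ as $x_1,x_2,\dots$ so that $e^*(x_i)\lesssim1/i$. Let $\epsilon=n\min\{d_j,1/p_j-d_j\}>0$. For $2^{Kn}\le i<2^{(K+1)n}$, the first inequality in \eqref{Ge} gives
\[
\sum_kb_kG_{j,k}(x_i)\lesssim\sum_kb_k2^{-knd_j}\min\{1,2^{(k-K)n/p_j}\}
\le2^{-Knd_j}\sum_k2^{-\epsilon|k-K|}b_k .
\]
The right side is nonincreasing in $K$, so it also bounds the rearrangement at $2^{Kn}$. This proves \eqref{noncrit}.

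\emph{The case $t\le1$.} Let $w=\max\{R,t\}$. By \eqref{Ge},
\[
S^E_a\lesssim(e^*)^{1/R-1/w}\sum_{\vk}a_{\vk}\prod_je_{k_j}^{d_jR/w}.
\]
Each product on the right is bounded in $\ell^w$, by H\"older's inequality. As $t\le\min\{1,w\}$, the sum has $\ell^w$ norm $O(\|a\|_{\ell^t})$. H\"older's inequality in Lorentz spaces gives \eqref{lorentz}.

\emph{The case $t=\infty$.} It suffices to bound each $\sum_kG_{j,k}$ in $\ell^{1/d_j,\infty}$. For noncritical $j$ we use \eqref{noncrit}. For critical $j$, \eqref{B3b} forces $p_j<1$, and
$\sum_kG_{j,k}(x)\lesssim\sum_yF_j(y)\la x-y\ra^{-n/p_j}$. The number of points where the right side exceeds $\lambda$ is at most
\[
\sum_y\sum_x\min\{1,\lambda^{-1}F_j(y)\la x-y\ra^{-n/p_j}\}\lesssim\lambda^{-p_j}\sum_yF_j(y)^{p_j}=\lambda^{-p_j}.
\]
This is an instance of the summation lemma of Stein, Taibleson and Weiss.

\emph{The case $1<t<\infty$, all $j\in E$ critical.} By \eqref{B3b}, $p_j<2$ and $1/p_j\ge\max\{1/2,1/t'\}$. Put $\rho=\min_j2/p_j>1$. Then $\|F_j\|_{\ell^2(I)}\le\|F\|_{\ell^\rho(I)}^{1/p_j}$ for every set $I$.

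We pass to dyadic cubes by the familiar device of translating the grid at random. We may assume that $a$ is supported in $[0,L]^E$. Translate the grid by $\omega$, uniformly distributed in $\{0,\dots,2^{L+c}-1\}^n$. For fixed $x$ and $k\le L$, the probability that $x+\Gamma_k$ is not inside the cube of side $2^{k+c}$ containing $x$ is at most $20n^22^{-c}$. Fix $c$ so that this is at most $1/(4N)$.

The terms of $S^E_a(x)$ for which the inclusion fails for some $k_j$ then have expected sum at most $S^E_a(x)/4$. Hence, with probability at least $1/2$,
\[
S^E_a(x)\le CS^\omega(x),\qquad S^\omega=\sum_{\vk}a_{\vk}\prod_j(g^\omega_{k_j+c})^{1/p_j},
\]
where $g_k^\omega$ is defined as in Lemma \ref{lem-dyadic} using the translated grid. It follows that
\[
|\{S^E_a>C\lambda\}|\le2\,\EE_\omega|\{S^\omega>\lambda\}|.
\]
Multiply by $\lambda^R$ and use Minkowski's inequality in $L^{\max\{1,t/R\}}(d\lambda/\lambda)$. Lemma \ref{lem-dyadic}, applied to $F/N$, then gives \eqref{lorentz}.

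\emph{The case $1<t<\infty$, some $i\in E$ noncritical.} Let $E_0$ be the set of critical indices, and put $1/R_0=\sum_{j\in E_0}d_j$, $\tau=\max\{t,R_0\}$ and $1/u=1/t-1/\tau$. Normalize $\|a\|_{\ell^t}=1$. Let $b_l=\sup\{a_{\vk}:k_i=l\}$, and let $a'$ be the supremum of $a$ over all the noncritical indices. Both have $\ell^t$ norm at most $1$, and
\[
S^E_a\le\Big(\sum_lb_l^{t/u}G_{i,l}\Big)
\prod_{j\in E\setminus(E_0\cup\{i\})}\Big(\sum_kG_{j,k}\Big)\cdot S^{E_0}_{(a')^{t/\tau}} .
\]
If $E_0$ is empty, then $R_0=\tau=\infty$ and the last factor is $1$. Otherwise $R_0<2$, so that $\tau\le p_j'$ for all $j\in E_0$, and the preceding case bounds the last factor in $\ell^{R_0,\tau}$. Together with \eqref{noncrit} and H\"older's inequality, this gives $\|S_a^E\|_{R,t}\lesssim1$. The proof of Proposition \ref{prop-global} is complete. \qed

\section{Sharpness}\label{sec-sharp}

We derive (A1)--(B3) from the estimate
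\begin{equation}\label{weak}
\|T_\sigma\|_{H^{p_1}\times\dots\times H^{p_N}\to L^p}\lesssim\|\sigma\|_{t_0,t;\infty}
\end{equation}
for bounded smooth symbols, which is a consequence of \eqref{main}.

\subsection{Necessity of (A1)--(A3)}\label{subsec-A}
Tensor products of the Rudin--Shapiro sequence \cite{Rudin} give signs $\varepsilon_\nu$, $\nu\in\N_0^n$, such that for every dyadic cube $I\subset\N_0^n$ and every $0<u\le\infty$,
\begin{equation}\label{RS}
\Big\|\sum_{\nu\in I}\varepsilon_\nu e^{i\nu\cdot x}\Big\|_{L^u(\T^n)}\approx|I|^{1/2}.
\end{equation}
Indeed, the upper bound for $u=\infty$ is the Rudin--Shapiro estimate, and the rest follows from Parseval's identity and H\"older's inequality. Put
\[
I_L=\Z^n\cap[0,2^L)^n,\quad\Lambda_L=\Z^n\cap[2^L,2^{L+1})^n,\quad
\Omega_L=\Z^n\cap[2^L,(N+2)2^L)^n .
\]

\begin{lem}
If \eqref{weak} holds, then for all $L\in\N_0$ and all trigonometric polynomials $b_\zeta$,
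\begin{equation}\label{torus}
2^{L(\mu-n)}\Big\|\sum_{\zeta\in I_L}b_\zeta(x)e^{i\zeta\cdot x}\Big\|_{L^p(\T^n)}
\lesssim\Big\|2^{ks_0}\max_{\zeta}\|\psi_k(D)b_\zeta\|_{L^\infty}\Big\|_{\ell^{t_0}_k}.
\end{equation}
\end{lem}

\begin{proof}
Take $\phi\in\calS$ with spectrum in $\{|\xi|\le1/8\}$ and $|\phi|\ge1$ on $[-\pi,\pi]^n$. Take $\varphi\in C_c^\infty(\{|\xi|<1/4\})$ equal to $1$ on $\{|\xi|\le1/8\}$, and $\vartheta\in C_c^\infty((1/2,N+3)^n)$ equal to $1$ on $[1,N+2]^n$. Let $f_j(x)=\phi(x)\sum_\nu c_j(\nu)e^{i\nu\cdot x}$, where
\[
c_j(\nu)=2^{-Ln/2}\varepsilon_\nu\one_{\Omega_L}(\nu)\quad(p_j\ge2),\qquad
c_j(\nu)=2^{L(n/p_j-n)}\vartheta(2^{-L}\nu)\quad(p_j<2).
\]
Then $\|f_j\|_{H^{p_j}}\approx\|f_j\|_{L^{p_j}}\lesssim1$, by \eqref{RS} in the first case and by Poisson summation in the second. On $\Omega_L$ we have $|c_j|=2^{L(\max\{n/p_j,n/2\}-n)}$.

Let $\zeta_L=2N2^L(1,\dots,1)$. For $\zeta\in I_L$ and $\nu_2,\dots,\nu_N\in\Lambda_L$, the point $\nu_1=\zeta+\zeta_L-\nu_2-\dots-\nu_N$ lies in $\Omega_L$. With this $\nu_1$, define
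\[
\sigma(x,\vxi)=2^{Lm}\sum_{\zeta\in I_L}\ \sum_{\nu_2,\dots,\nu_N\in\Lambda_L}b_\zeta(x)
\prod_{j=1}^N\operatorname{sgn}(c_j(\nu_j))\,\varphi(\xi_j-\nu_j).
\]
We have $|\psi_k(D)\varphi(\xi)|\lesssim2^{-Ak}\la\xi\ra^{-A}$ and $\la\vnu\ra\approx2^L$. So $\|\sigma\|_{t_0,t;\infty}$ is at most a constant times the right side of \eqref{torus}. On the other hand,
\[
T_\sigma(f_1,\dots,f_N)(x)=2^{L(\mu-n)}\phi(x)^Ne^{i\zeta_L\cdot x}\sum_{\zeta\in I_L}b_\zeta(x)e^{i\zeta\cdot x}.\qedhere
\]
\end{proof}

We now test \eqref{torus}. The polynomial $P_L(x)=\sum_{\zeta\in I_L}e^{i\zeta\cdot x}$ satisfies $\|P_L\|_{L^p}\gtrsim2^{Ln(1-1/p)}$. Thus $b_\zeta=1$ gives $\mu\le n/p$. The choice $b_\zeta=\varepsilon_\zeta$ gives $\mu\le n/2$, and $b_\zeta=e^{-i(\zeta+\zeta_L)\cdot x}$ gives $\mu\le s_0$. This proves (A1).

If $s_0=0$, take $L=0$ and $b_0=\sum_{k=1}^Me^{i2^kx_1}$. The $L^p$ norm of this lacunary sum is comparable to $M^{1/2}$ for $p<\infty$ and equals $M$ for $p=\infty$. The right side of \eqref{torus} is $O(M^{1/t_0})$. This proves (A3).

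For (A2), let $0\le k\le L-2$ and $\zeta\in I_L$. Change the binary digit of weight $2^{k+1}$ in the first coordinate of $\zeta$, and let $I^k(\zeta)$ be the cube of $\calD_k$ containing the resulting point. Then $|\eta-\zeta|\approx2^k$ for $\eta\in I^k(\zeta)$. As $\zeta$ varies, each cube of $\calD_k$ in $I_L$ occurs exactly $2^{kn}$ times.

If $\mu=s_0=n/2$, take
\[
b_\zeta(x)=\sum_{k=0}^{L-2}2^{-kn}\sum_{\eta\in I^k(\zeta)}\varepsilon_\eta e^{i(\eta-\zeta)\cdot x}.
\]
Then $\sum_\zeta b_\zeta e^{i\zeta\cdot x}=(L-1)\sum_{\eta\in I_L}\varepsilon_\eta e^{i\eta\cdot x}$. By \eqref{RS} and \eqref{torus}, $L-1\lesssim L^{1/t_0}$, and so $t_0\le1$.

If $2<p<\infty$ and $\mu=s_0=n/p$, let $\eta_k(\zeta)\in2^k\Z^n$ be the lowest corner of $I^k(\zeta)$. Take
\[
b_\zeta(x)=\sum_{k=0}^{L-2}\pm2^{-kn/p}e^{i(\eta_k(\zeta)-\zeta)\cdot x},
\]
with signs depending only on $k$. The left side of \eqref{torus} equals $\|\sum_k\pm W_k\|_{L^p}$, where $W_k(x)=2^{-(L-k)n(1-1/p)}P_{L-k}(2^kx)$. Since $p\ge2$, the mean of $\|\sum_k\pm W_k\|_{L^p}^p$ over the signs is at least $\sum_k\|W_k\|_{L^p}^p\gtrsim L$. Hence $L^{1/p}\lesssim L^{1/t_0}$, and (A2) follows.

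\subsection{Necessity of the discrete inequality}
The next lemma shows that nothing is lost in passing from $T_\sigma$ to $S_a$, even for $q=\infty$.

\begin{lem}
If \eqref{weak} holds, then \eqref{discrete} holds for all finitely supported $a,F_1,\dots,F_N\ge0$.
\end{lem}

\begin{proof}
Choose $g$ with $\widehat g\in C_c^\infty(\R^n\setminus\{0\})$ and $\sum_{l\in\Z^n}\widehat g(\cdot+2\pi l)=1$. Then $g(0)=1$, and $g$ vanishes on $\Z^n\setminus\{0\}$. Let $\varphi\in C_c^\infty$ equal $1$ on $\supp\widehat g$. With independent random signs $\epsilon_{j,y}$, put
\[
f_j=\sum_y\epsilon_{j,y}F_j(y)g(\cdot-y).
\]
Then $\|f_j\|_{H^{p_j}}\lesssim\|F_j\|_{\ell^{p_j}}$ and $f_j(y)=\epsilon_{j,y}F_j(y)$ on $\Z^n$.

Fix $c$ so large that $\omega_k=\sum_{|l-k|\le c}\psi_l$ equals $1$ on $\Gamma_k$ for all $k$. For $v\in\Z^n$ let
\[
\Theta_{j,k,v}(\xi)=\sum_{z\in\Z^n}\omega_k(z)f_j(v+z)e^{-iz\cdot\xi},\qquad
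\tau_{j,k,v}=\varphi\cdot\omega_k(D)\big[\,\overline{\operatorname{sgn}\Theta_{j,k,v}}\,\big],
\]
with $\operatorname{sgn}0=0$. The second factor of $\tau_{j,k,v}$ is a uniformly bounded trigonometric polynomial whose frequencies $z$ satisfy $\la z\ra\approx2^k$. Expanding it, we find
\[
\tau_{j,k,v}(D)f_j(v)=\|\Theta_{j,k,v}\|_{L^1(\T^n)}.
\]
Moreover,
\begin{equation}\label{tau}
|\psi_l(D)\tau_{j,k,v}(\xi)|\lesssim2^{-A|l-k|}\la\xi\ra^{-A}.
\end{equation}
For bounded $|l-k|$, this holds because $\tau_{j,k,v}$ is bounded and has a fixed compact support. For large $|l-k|$, each of the $O(2^{kn})$ frequencies $z$ is at distance $\gtrsim2^{\max\{l,k\}}$ from $\supp\psi_l$. Hence $\psi_l(D)[\varphi e^{iz\cdot}]=O(2^{-A'\max\{l,k\}}\la\xi\ra^{-A'})$ for every $A'$, and \eqref{tau} follows.

Define
\[
\sigma(x,\vxi)=\sum_{v}g(x-v)\sum_{\vk}a_{\vk}\prod_j2^{-s_jk_j}\tau_{j,k_j,v}(\xi_j).
\]
Both sums are finite. The numbers $a_{l_0,\vl}(\sigma)$ vanish unless $l_0\lesssim1$. By \eqref{tau}, they are $O(\sum_{\vk}a_{\vk}\prod_j2^{-|l_j-k_j|})$. Thus $\|\sigma\|_{t_0,t;\infty}\lesssim\|a\|_{\ell^t}$.

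The function $T=T_\sigma(f_1,\dots,f_N)$ has spectrum in a fixed compact set. By \eqref{weak} and the Plancherel--P\'olya inequality, $\|T\|_{\ell^p(\Z^n)}$ is at most a constant times the right side of \eqref{discrete}, for every choice of signs. For $v\in\Z^n$,
\[
T(v)=\sum_{\vk}a_{\vk}\prod_j2^{-s_jk_j}\|\Theta_{j,k_j,v}\|_{L^1(\T^n)}.
\]
Let $\widetilde S(v)$ be the same expression with $L^2$ in place of $L^1$. It does not depend on the signs, and it dominates both $T(v)$ and $S_a(v)$. Khintchine's inequality and the independence in $j$ give $\EE\,T(v)\ge c_0\widetilde S(v)$ with $c_0>0$. Hence $T(v)\ge c_0S_a(v)/2$ with probability at least $c_0/2$. It follows that $\|S_a\|_{\ell^p}\lesssim\|T\|_{\ell^p(\Z^n)}$ for some choice of signs.
\end{proof}

\subsection{Necessity of (B1)--(B3)}
It remains to test \eqref{discrete}.

\emph{The condition $d_j\ge0$ and condition {\rm(B2)}.} Fix $j$, and let $F_i=\one_{\{0\}}$ for $i\ne j$. Let $F_j=\sum_{k=1}^M2^{-kn/p_j}\one_{\Lambda_k}$ if $p_j>2$. If $p_j\le2$, let $F_j$ be the indicator of $\{(2^k,0,\dots,0):1\le k\le M\}$. Let $a$ be the indicator of the set where $1\le k_j\le M$ and all other $k_i$ vanish. Evaluation of $S_a$ at $0$ gives
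\[
\sum_{k=1}^M2^{-knd_j}\lesssim M^{1/t+1/p_j}.
\]
Thus $d_j\ge0$, and (B2) holds.

\emph{The rest of {\rm(B1)} and condition \eqref{B3a}.} Recall that $1/r_j=\min\{d_j,1/p_j\}$. For $K\ge1$ define
\[
(F_j^K,k_j^K)=
\begin{cases}
(2^{-Kn/p_j}\one_{\Lambda_K},\,0),&d_j>1/p_j,\\
(2^{-Kn/p_j}\one_{-\Lambda_K},\,K),&d_j\le1/p_j,\ p_j>2,\\
(\one_{\{0\}},\,K),&d_j\le1/p_j,\ p_j\le2 .
\end{cases}
\]
Then $\|F_j^K\|_{\ell^{p_j}}=1$, and the corresponding $G_{j,k_j^K}$ is at least $2^{-Kn/r_j}$ on $\Lambda_K$. In the second case this bound holds on all of $\Lambda_1\cup\dots\cup\Lambda_K$. Taking for $a$ the indicator of the point $(k_1^K,\dots,k_N^K)$ and letting $K\to\infty$, we obtain $\sum_j1/r_j\ge1/p$.

Assume from now on that $\sum_j1/r_j=1/p$. We combine the scales $1\le K\le M$ as follows.
\begin{itemize}
\item For $j\in J$, take $F_j=\sum_{K=1}^MF_j^K$ and $k_j(K)=k_j^K$.
\item For $j\notin J$ with $p_j\le2$, take $F_j=\one_{\{0\}}$ and $k_j(K)=K$.
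\item For $j\notin J$ with $p_j>2$, so that $d_j=0$, take $F_j=F_j^M$ and $k_j(K)=M$.
\end{itemize}
Let $a$ be the indicator of $\{\vk(K):1\le K\le M\}$. Then $S_a\ge2^{-Kn/p}$ on each $\Lambda_K$, $1\le K\le M$. Hence $M^{1/p}\lesssim M^{1/t+\sum_{j\in J}1/p_j}$, which gives \eqref{B3a}.

\emph{Condition \eqref{B3b}.} Suppose that $d_j=1/p_j$. Use $(F_i^K,k_i^K)$ for $i\ne j$, and let $k_j$ run over $0,\dots,K-1$ with $a_{\vk}=1$. Then \eqref{discrete} shows the following: if $\sum_{k<K}G_{j,k}\ge\lambda$ on at least half of $\Lambda_K$, then
\begin{equation}\label{test}
\lambda\lesssim K^{1/t}\,2^{-Kn/p_j}\|F_j\|_{\ell^{p_j}} .
\end{equation}
If $p_j\ge2$, then $s_j=n/2$. Take for $F_j$ the indicator of $\{|y|\le20n2^K\}$. We may then take $\lambda\approx K$, and so $t\le1$.

Let $p_j<2$. For positive integers $M,B$ put $K=MB$, and define $F_j$ by
\[
F_j^{p_j}=\sum_{l=1}^M2^{lBn}\one_{\Lambda_K\cap2^{lB}\Z^n}.
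\]
Then $2^{-Kn/p_j}\|F_j\|_{\ell^{p_j}}=M^{1/p_j}$. For $x\in\Lambda_K$, let $y_l$ be the point of $\Lambda_K\cap2^{lB}\Z^n$ with $x-y_l\in[0,2^{lB})^n$. If $2^k\le|x-y_l|_\infty<2^{k+1}$ for some $k$ with $(l-1)B\le k<lB$, put $X_l(x)=2^{(lB-k)n}$. In this case $G_{j,k}(x)\ge X_l(x)^{1/p_j}$. If there is no such $k$, put $X_l(x)=0$. Different $l$ use different $k$, so
\[
\sum_{k<K}G_{j,k}\ge\sum_{l=1}^MX_l^{1/p_j}\qquad\text{on }\Lambda_K .
\]

The function $X_l$ depends only on the binary digits of $x$ in the positions $(l-1)B,\dots,lB-1$. So, under the uniform distribution on $\Lambda_K$, the $X_l$ are independent. Each takes the value $2^{in}$ with probability $(2^n-1)2^{-in}$ for $1\le i\le B$, and is $0$ otherwise. By the weak law of large numbers and \eqref{test},
\[
M\,\EE\big[X_1^{1/p_j}\big]\lesssim(MB)^{1/t}M^{1/p_j}\qquad\text{for }M\ge M_0(B),
\]
with a constant independent of $B$. The choice $B=1$ gives $t\le p_j'$. If $p_j=1$ and $t=\infty$, we get $(2^n-1)B\lesssim1$ for every $B$, which is impossible. This proves \eqref{B3b} and completes the proof of Theorem \ref{thm-main}.

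\subsection{The linear case}
The assumption $N\ge2$ entered the proof of Theorem \ref{thm-main} only through Lemma \ref{lem-nu}. A small change gives the optimal summation indices at the smoothness exponents of Miyachi \cite{Miyachi}.

\begin{prop}
Let $N=1$ and $0<p<\infty$, and assume \eqref{critical}. Then \eqref{main} holds if and only if
\[
t_0\le1,\ t\le p\quad(p<2);\qquad t_0\le1,\ t\le1\quad(p=2);\qquad t_0\le2,\ t\le1\quad(p>2).
\]
\end{prop}

\begin{proof}
These conditions are (A1)--(B3) together with $t_0\le2$.

For the sufficiency we only need a new proof of the bound between the two ends of \eqref{sumL}. Put $\gamma_L=2^{L(n/2-\mu)}\|c^L\|_{\ell^2}$. By Minkowski's inequality,
\[
\|\gamma\|_{\ell^2}\lesssim\sum_y\la y-v\ra^{-A}G_{1,k_1}(y).
\]
For a large constant $c$, the sum of $u^L_{\zeta,k_0}$ over $\zeta$ and over $k_0\le L-c$ has spectrum in $\{|\xi|\approx2^L\}$. By Lemma \ref{lem-x} and the Littlewood--Paley inequality, these terms contribute $O(b_{\vk}\|\gamma\|_{\ell^2})$. By \eqref{U2}, the other terms contribute at most a constant times
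\[
\sum_L\sum_{k_0>L-c}2^{(L-k_0)s_0}a_{k_0,\vk}(\sigma)\gamma_L.
\]
This obeys the same bound, because $s_0>0$ and $t_0\le2$.

For the necessity it remains to show that $t_0\le2$ when $p>2$. Take the functions and symbols of Subsection \ref{subsec-A} with $b_\zeta=2^{-Ls_0}e^{-i(\zeta+\zeta_L)\cdot x}$. Add them over $L=2,4,\dots,2M$ to obtain $f$ and $\sigma$. The sets $\Omega_L$ involved are disjoint, so $T_\sigma f=M\phi$. The Littlewood--Paley inequality gives $\|f\|_{L^p}\lesssim M^{1/2}$, while $\|\sigma\|_{t_0,t;\infty}\lesssim M^{1/t_0}$. Hence $t_0\le2$.
\end{proof}

\end{document}
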